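\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\length}{length}
\newcommand{\fExt}{\mathcal{E}xt}
\newcommand{\fEnd}{\mathcal{E}nd}
\newcommand{\fHom}{\mathcal{H}om}
\newcommand{\fRHom}{\mathrm{R}\mathcal{H}om}
\newcommand{\Rg}{\mathrm{R}\Gamma}
\newcommand{\dR}{\mathrm{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
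\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}

\title[A direct proof of the codimension-three conjecture]{A direct proof of the codimension-three conjecture for holonomic DQ-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Petit's theorem that a holonomic DQ-module with a lattice has a unique extension across an analytic subset of codimension at least three in a Lagrangian variety containing its support. The proof uses neither the extension theorem of Kashiwara and Vilonen nor a reduction to a commutative deformation. It applies to every DQ-algebroid, and so also proves Schapira's conjecture for Poisson manifolds.
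\end{abstract}

\maketitle

\section{Introduction}

The model for the results discussed here is the following classical theorem on $\cO$-modules, which settled a question of Serre \cite{Serre}. See \cite{FG,T} and, for this formulation, \cite[Theorem 5]{Siu}. Throughout the paper, $Y$ is a closed analytic subset of a complex manifold $X$ and $j\colon X\setminus Y\to X$ is the inclusion.

\begin{thm}[Frisch--Guenot, Siu, Trautmann]\label{thm:FGST}
If $\codim Y\geq 3$ and $\cF$ is a reflexive coherent $\cO_{X\setminus Y}$-module, then the $\cO_X$-module $j_*\cF$ is coherent.
\end{thm}

The corresponding statement for holonomic microdifferential systems, known as the codimension-three conjecture, stayed open for some thirty years until it was proved by Kashiwara and Vilonen \cite{KV}. Petit \cite[Theorems 1.4 and 1.5]{P} then established it for deformation quantization modules, together with a companion result for submodules. These are the two theorems that we reprove. In both, $X$ carries a DQ-algebroid $\cA_X$ whose Poisson structure is symplectic, and $\Lambda$ is a closed Lagrangian analytic subset of $X$ containing $Y$.

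\begin{thm}\label{thm:main}
Suppose that $\codim_\Lambda Y\geq 3$. Let $\cM$ be a holonomic $\cA_X^{loc}|_{X\setminus Y}$-module supported in $\Lambda\setminus Y$ and admitting an $\cA_X|_{X\setminus Y}$-lattice. Then $j_*\cM$ is a holonomic $\cA_X^{loc}$-module supported in $\Lambda$, and it is the only holonomic extension of $\cM$ to $X$.
\end{thm}

\begin{thm}\label{thm:sub}
Suppose that $\codim_\Lambda Y\geq 2$. Let $\cM$ be a holonomic $\cA_X^{loc}$-module supported in $\Lambda$. Every coherent submodule of $\cM|_{X\setminus Y}$ is the restriction of a unique holonomic submodule of $\cM$.
\end{thm}

\noindent (The coherence of the submodule is implicit in \cite{P}, and is clearly necessary.)

The existing proof of Theorem \ref{thm:main} has two stages. Kashiwara and Vilonen extend Theorem \ref{thm:FGST} to reflexive $\cO[[\hbar]]$-modules $\cN$ \cite[Theorem 1.6]{KV}, by applying it to the $\cO$-bidual of each truncation $\cN/\hbar^k\cN$ and passing to the limit. The truncations of a DQ-module are not $\cO$-modules, and Petit therefore reduces the problem to that commutative theorem. His reduction needs a Lagrangian fibration that is finite on $\Lambda$, an equivalence of categories for DQ-modules finite over the base, and the compatibility of the direct image with duality, which he obtains from the duality theory of kernels.

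We replace both stages by one argument. Let $\cN$ be a suitable lattice, let $\cF=\cN/\hbar\cN$, and let $i$ be the inclusion of the complement of $Y$ and of a set of codimension two in the support containing the singularities of $\cF$. The obstructions to lifting sections from $\cN/\hbar^k\cN$ to $\cN/\hbar^{k+1}\cN$ form an increasing sequence of subsheaves $\cB_k$ of $\dR^1i_*\cF$. These are ordinary $\cO$-modules, whatever the star-product. The sheaf $\dR^1i_*\cF$ is usually not coherent. However, a count of lengths in codimension two produces a single ideal that annihilates every $\cB_k$, and this places all of them in one coherent sheaf (Proposition \ref{prop:key}). The sequence is thus locally stationary, and the coherence of $j_*\cN$ follows by successive approximation. Theorem \ref{thm:FGST} is used once, for one sheaf attached to $\cF$. Since the argument ignores the Poisson bracket, it also proves the two conjectures of Schapira stated in \cite[\S 7]{P}, of which we know no earlier proof, and it contains \cite[Theorem 1.6]{KV} as a special case.

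Several ideas are borrowed. The choice of a bidual lattice, the use of a finite projection, and the plan of deducing the result from Theorem \ref{thm:FGST} through a Mittag-Leffler property of truncations come from \cite{KV}; for the trivial star-product and $\cF$ torsion-free, our sheaves $i_*(\cN/\hbar^k\cN)$ are the extended biduals studied there. Obtaining a Mittag-Leffler property from an increasing sequence of images of connecting maps is a method of Grothendieck (\cite[$0_{\mathrm{III}}$, \S 13]{EGA}, \cite[Exp.~IX]{SGA2}). Corollary \ref{cor:lattice} and Lemma \ref{lem:loc} are variants of statements in \cite[\S\S 2.3, 6.1]{P}, the second half of Lemma \ref{lem:dual} is close to \cite[Lemma 2.1]{KR}, and Lemma \ref{lem:subO} is a form of the subsheaf extension theorem of Siu and Trautmann \cite{ST}, which \cite{KV} uses for the same purpose. All of these are proved below. Our contribution is Proposition \ref{prop:key}, which involves only the reduction modulo $\hbar$ and yields coherence and stationarity together, with no previous knowledge of the higher truncations.

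Section \ref{sec:DQ} recalls what we need about DQ-modules and constructs the lattice. Section \ref{sec:geo} collects some consequences of the Remmert--Stein theorem. The main argument is in Section \ref{sec:crit}. Theorems \ref{thm:main} and \ref{thm:sub} are deduced in Section \ref{sec:proofs}, and Schapira's conjectures in Section \ref{sec:Sch}.

\section{DQ-modules}\label{sec:DQ}

\subsection{Notation and standard facts}

We use freely the basic theory of coherent analytic sheaves (see \cite{GR,Serre}), including Cartan's Theorems A and B and the following facts. An increasing filtered family of coherent subsheaves of a coherent sheaf is locally stationary (the Noetherian property). On a manifold, a torsion-free coherent sheaf is locally free outside an analytic set of codimension $\geq2$, and sections of a reflexive sheaf extend uniquely across such sets. We write $\cH^q_S$ for the sheaves of local cohomology. For an analytic set $S$, Scheja's theorem \cite{Scheja} says that
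\begin{equation}\label{eq:Scheja}
\cH^q_S(\cO)=0\quad\text{for } q<\codim S.
\end{equation}

Everything that we have to prove is local on $X$. We may therefore assume that $\cA=\cA_X$ is a star-algebra $(\cO_X[[\hbar]],\star)$, so that $\cA/\hbar\cA=\cO_X$. We do not assume that $X$ is symplectic unless we speak of holonomic modules. For an $\cA$-module $\cN$, put
\[
\cN_k=\cN/\hbar^k\cN,\qquad \cN^{loc}=\C((\hbar))\otimes_{\C[[\hbar]]}\cN .
\]
If $\cN$ is coherent, then $\Supp\cN=\Supp\cN_1$ by Nakayama's lemma. A \emph{lattice} of a coherent $\cA^{loc}$-module $\cM$ is a coherent $\cA$-submodule $\cN$ with $\cN^{loc}=\cM$. On a symplectic manifold, a coherent $\cA^{loc}$-module is \emph{holonomic} if its support is Lagrangian. We take the following foundational results from \cite{KS}.

\begin{enumerate}[(a)]
\item The rings $\cA$ and $\cA^{loc}$ are left and right coherent, and $\cN\simeq\varprojlim\cN_k$ for a coherent $\cA$-module $\cN$. Coherent modules locally have finite free resolutions, and hence satisfy derived biduality (Theorem 1.2.5 and \S 2.3).
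\item A locally finitely generated $\cA$-module $\cN$ is coherent if all the $\cO$-modules $\hbar^k\cN/\hbar^{k+1}\cN$ are coherent (Theorem 1.3.6).
\item A locally finitely generated $\cA$-submodule of a coherent $\cA^{loc}$-module is coherent. In particular, lattices exist locally (Lemma 2.3.13).
\item If $\dim X=2n$ and $\cM$ is holonomic, then $\fExt^q_{\cA^{loc}}(\cM,\cA^{loc})=0$ for $q\neq n$ (Lemma 7.2.2).
\item The support of a coherent $\cA^{loc}$-module is co-isotropic (Proposition 2.3.18). Hence coherent submodules and quotients of holonomic modules are holonomic. This is needed only for Theorem \ref{thm:sub}.
\end{enumerate}

\begin{lem}\label{lem:nak}
Let $\cN$ be an $\cA$-module without $\hbar$-torsion in which no nonzero local section is divisible by all powers of $\hbar$. If $\cN_1$ is coherent, so is $\cN$.
\end{lem}

\begin{proof}
Choose local sections $s_1,\dots,s_r$ of $\cN$ whose classes generate $\cN_1$, and let $U$ be a Stein open subset of their domain. By Theorem B, every $u\in\cN(U)$ is a combination of the $s_l$ modulo $\hbar\cN(U)$. Iterating, we find $a_l\in\cA(U)=\cO(U)[[\hbar]]$ such that $u-\sum a_ls_l$ is divisible by all powers of $\hbar$, and hence is zero. So the $s_l$ generate $\cN$, and (b) applies.
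\end{proof}

\subsection{Normal lattices}

Fix an integer $n$ and put $d=\dim X-n$. The empty set is considered to have pure dimension $n$.

\begin{defi}
\begin{enumerate}[(i)]
\item An $\cO$-module is \emph{$n$-pure} if it is coherent and the support of each of its local sections has pure dimension $n$.
\item An $\cA$-module $\cN$ is \emph{$n$-pure} if it is coherent, it has no $\hbar$-torsion, and the $\cO$-module $\cN_1$ is $n$-pure.
\item An $n$-pure $\cA$-module is \emph{$n$-normal} if its sections extend uniquely across every locally closed analytic set $S$ of dimension $\leq n-2$, that is, if $\cH^0_S$ and $\cH^1_S$ vanish on it.
\end{enumerate}
\end{defi}

For a left or right $\cA$-module $\cN$, we write $\cN^\vee=\fExt^d_\cA(\cN,\cA)$. It is a module on the other side.

\begin{lem}\label{lem:dual}
If $\cN$ is coherent without $\hbar$-torsion and $\dim\Supp\cN\leq n$, then $\fExt^q_\cA(\cN,\cA)=0$ for $q<d$, and $\cN^\vee$ is $n$-normal.
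\end{lem}

\begin{proof}
We have $\fExt^q_\cA(\cN,\cO)\simeq\fExt^q_\cO(\cN_1,\cO)$, which vanishes for $q<d$. The long exact sequence attached to $0\to\cA\xrightarrow{\hbar}\cA\to\cO\to0$ and Nakayama's lemma give the first assertion, and also the exact sequence
\[
0\to\cN^\vee\xrightarrow{\ \hbar\ }\cN^\vee\to\fExt^d_\cO(\cN_1,\cO).
\]
Locally, choose a regular sequence $f=(f_1,\dots,f_d)$ annihilating $\cN_1$. The last term is then $\fHom_\cO(\cN_1,\cO/(f))$, which embeds in a finite sum of copies of the $n$-pure sheaf $\cO/(f)$. Hence $\cN^\vee$ is $n$-pure.

Let $S$ be analytic of codimension $\geq d+2$. The Dolbeault complex with formal power series coefficients is a soft resolution of $\cO[[\hbar]]$. Thus $H^q_S(U;\cA)=H^q_S(U;\cO)[[\hbar]]$ for $U$ open, and this vanishes for $q<d+2$ by \eqref{eq:Scheja}. Put $\cC=\fRHom_\cA(\cN,\cA)$. Then $\Rg_S\cC\simeq\fRHom_\cA(\cN,\Rg_S\cA)$ is concentrated in degrees $\geq d+2$. The distinguished triangle $\cN^\vee[-d]\to\cC\to\tau^{>d}\cC\xrightarrow{+1}$ now gives $\cH^0_S(\cN^\vee)=\cH^1_S(\cN^\vee)=0$.
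\end{proof}

\begin{cor}\label{cor:lattice}
Let $\cM$ be a coherent $\cA^{loc}$-module with $\dim\Supp\cM\leq n$ and $\fExt^q_{\cA^{loc}}(\cM,\cA^{loc})=0$ for $q\neq d$. Every lattice $\cN$ of $\cM$ is contained in an $n$-normal lattice. By \textup{(d)}, this applies to holonomic modules, with $n=d$.
\end{cor}

\begin{proof}
Lemma \ref{lem:dual}, applied twice, shows that $\cN^{\vee\vee}$ is $n$-normal. With $\cC$ as above, consider
\[
\cN\to\fRHom_\cA(\cC,\cA)\to\fRHom_\cA(\cN^\vee,\cA)[d].
\]
The first arrow is an isomorphism by biduality, and the second becomes one after inverting $\hbar$, by hypothesis. In degree zero we get a morphism $\cN\to\cN^{\vee\vee}$ of modules without $\hbar$-torsion which induces $\cM\simeq(\cN^{\vee\vee})^{loc}$.
\end{proof}

\section{Geometric preliminaries}\label{sec:geo}

Let $S$ be a closed analytic subset of $X\setminus Y$ of pure dimension $n>\dim Y$. By the Remmert--Stein theorem, its closure in $X$ is analytic of pure dimension $n$. In particular, only finitely many irreducible components of $S$ meet a given compact subset of $X$. This has the following consequence.
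\begin{equation}\label{eq:RS}
\parbox{0.82\linewidth}{If $\dim Y<n$, a decreasing sequence of closed analytic subsets of $X\setminus Y$ of pure dimension $n$ with empty intersection eventually avoids each compact subset of $X$.}
\end{equation}

\begin{lem}\label{lem:loc}
If $\dim Y<n$ and $\cN$ is an $n$-pure $\cA$-module on $X\setminus Y$, then $(j_*\cN)^{loc}\simeq j_*(\cN^{loc})$.
\end{lem}

\begin{proof}
The natural map is injective because $\cN\subset\cN^{loc}$. A local section of $\cN_k$ generates a module with a finite filtration whose quotients are coherent submodules of $\cN_1$, so its support is analytic of pure dimension $n$. The same therefore holds for sections of $\cN^{loc}/\cN=\bigcup_k\hbar^{-k}\cN/\cN$. Given $u\in\cN^{loc}(U\setminus Y)$, apply \eqref{eq:RS} on $U$ to the supports of the classes of $\hbar^ku$ in $\cN^{loc}/\cN$. Near each point of $U$, some $\hbar^ku$ is then a section of $j_*\cN$.
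\end{proof}

The projection in the next lemma will be applied only to $\cO$-modules, so it need not be related to the star-product.

\begin{lem}\label{lem:proj}
Let $\dim Y<n$, let $\cF$ be an $n$-pure $\cO$-module on $X\setminus Y$, and let $p\in\overline{\Supp\cF}$. After shrinking $X$ around $p$, there are a closed complex subspace $T\subset X$ of pure dimension $n$ whose ideal annihilates $\cF$, and a finite map $\pi$ from $T$ to a polydisc $D\subset\C^n$. Moreover:
\begin{enumerate}[\upshape(i)]
\item $\pi_*\cF$ is coherent and torsion-free outside the analytic set $\pi(Y\cap T)$;
\item an $\cO_T$-module $\cG$ is coherent if $\pi_*\cG$ is a coherent $\cO_D$-module.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\cI$ be the ideal of $\overline{\Supp\cF}$. By the Nullstellensatz, the supports of the sheaves $\cI^m\cF$ have empty intersection. So $\cI^m\cF=0$ near $p$ for some $m\geq1$, by \eqref{eq:RS}. Define $T$ by $\cI^m$, and take for $\pi$ a generic linear projection in local coordinates.

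Assertion (i) follows from the finite mapping theorem and purity. For (ii), recall that $(\pi_*\cG)_y=\bigoplus_{\pi(x)=y}\cG_x$ for any sheaf $\cG$ on $T$, so that $\pi_*$ is exact and faithful. Local generators of $\pi_*\cG$ thus give an epimorphism $\cO_T^r\to\cG$. Its kernel has a coherent direct image, so it is locally finitely generated for the same reason.
\end{proof}

\section{A coherence criterion}\label{sec:crit}

When $i$ is an open inclusion, we write $i_*\cF$ and $\dR^1i_*\cF$ for the direct images of the restriction of $\cF$ to the source of $i$.

\subsection{The case of $\cO$-modules}

Let $D$ be a complex manifold, $Y'\subset D$ a closed analytic subset of codimension $\geq3$, and $\cF$ a torsion-free coherent sheaf on $D\setminus Y'$. Let $W$ be the union of $Y'$ and the set where $\cF$ is not locally free. It is closed in $D$, and it is analytic of codimension $\geq2$ away from $Y'$. We do not assume that it is analytic along $Y'$. Let $i\colon D\setminus W\to D$ be the inclusion.

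\begin{prop}\label{prop:key}
Consider two sequences of $\cO_D$-modules
\[
i_*\cF=\cG_1\supset\cG_2\supset\cdots,\qquad
0=\cB_0\subset\cB_1\subset\cdots\subset\dR^1i_*\cF
\]
such that, for all $k\geq1$,
\[
\cF\subset\cG_k|_{D\setminus Y'}\qquad\text{and}\qquad \cG_k/\cG_{k+1}\simeq\cB_k/\cB_{k-1}.
\]
Then all the $\cG_k$ and $\cB_k$ are coherent, and both sequences are locally stationary on $D$.
\end{prop}

\begin{proof}
\emph{Step 1: coherent subsheaves of $\dR^1i_*\cF$.}
The sheaf $\cE=i_*\cF$ is the direct image of the reflexive sheaf $\cF^{**}$ from $D\setminus Y'$. It is coherent by Theorem \ref{thm:FGST}. Since $\cE=i_*\cE$, we have $\cH^q_W(\cE)=0$ for $q<2$ and $\cH^2_W(\cE)=\dR^1i_*\cF$. If $\cJ$ is a coherent ideal whose zero set lies in $W$, then $\fRHom(\cO/\cJ,\Rg_W\cE)\simeq\fRHom(\cO/\cJ,\cE)$. In degree two this reads
\[
\fHom\bigl(\cO/\cJ,\cH^2_W(\cE)\bigr)\simeq\fExt^2(\cO/\cJ,\cE).
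\]
So the subsheaf of $\cH^2_W(\cE)$ annihilated by $\cJ$ is coherent. We shall find, locally on $D$, one such $\cJ$ that annihilates all the $\cB_k$.

\smallskip
\emph{Step 2: codimension two.}
The coherent sheaf $\cQ=\cF^{**}/\cF$ on $D\setminus Y'$ is supported in $W$. Let $Z\subset W$ be the closure of the union of the irreducible components of codimension two of $\Supp\cQ$. By the Remmert--Stein theorem, $Z$ is analytic in $D$ and these components form a locally finite family in $D$. After shrinking $D$, the multiplicities of $\cQ$ along them are therefore bounded by an integer $m$. Let $\cI$ be the ideal of $Z$.

Let $z\in D\setminus Y'$ and let $\fp\subset\cO_z$ be a prime ideal of height $\leq2$. Either $(\cQ_z)_\fp=0$, or $\fp$ defines a branch of one of the above components. In the second case $\cI_z\subset\fp$, and the length of $(\cQ_z)_\fp$ is the multiplicity along that component. Our two hypotheses give, for every $k$,
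\[
\length(\cB_{k,z})_\fp=\length(\cE_z/\cG_{k+1,z})_\fp\leq\length(\cQ_z)_\fp\leq m .
\]
In both cases $(\cI_z^m\cB_{k,z})_\fp=0$. So the annihilator of an element of $\cI_z^m\cB_{k,z}$ lies in no prime of height $\leq2$. Thus every local section of $\cI^m\cB_k$ has the following property.
\begin{equation}\label{eq:small}
\parbox{0.82\linewidth}{Near each point outside $Y'$, its support is contained in an analytic subset of $W$ of codimension $\geq3$ in $D$.}
\end{equation}

\emph{Step 3: higher codimension.}
A local section of $\cH^2_W(\cO)$ with property \eqref{eq:small} is zero. Indeed, $\cO=i_*\cO$, so $\cH^q_W(\cO)=0$ for $q<2$. For an analytic set $S\subset W$ of codimension $\geq3$, we then have
\[
\cH^0_S\bigl(\cH^2_W(\cO)\bigr)=\cH^2_S(\cO)=0
\]
by \eqref{eq:Scheja}. This shows first that the section vanishes outside $Y'$ and then, taking $S=Y'$, that it vanishes everywhere.

Let $\cJ_0$ be the annihilator of the cokernel of $\cE^*\otimes\cE\to\fEnd(\cE)$. It is a coherent ideal, and its zero set lies in $W$ because $\cE$ is locally free outside $W$. Multiplication by a section $a$ of $\cJ_0$ factors locally as $\cE\to\cO^r\to\cE$. Hence multiplication by $a$ on $\cH^2_W(\cE)$ factors locally through $\cH^2_W(\cO)^r$, and so kills every section with property \eqref{eq:small}. Therefore $\cJ=\cJ_0\cI^m$ annihilates all the $\cB_k$.

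\smallskip
\emph{Step 4: conclusion.}
By Step 1, all the $\cB_k$ lie in one coherent sheaf. We know that $\cG_1$ and $\cB_0$ are coherent. Suppose that $\cG_k$ and $\cB_{k-1}$ are. The exact sequence
\[
0\to\cG_{k+1}\to\cG_k\to\cB_k/\cB_{k-1}\to0
\]
shows that $\cB_k$ is locally finitely generated, hence coherent, and then that $\cG_{k+1}$ is coherent. By the Noetherian property, $(\cB_k)$ is locally stationary, and hence so is $(\cG_k)$.
\end{proof}

\subsection{The case of DQ-modules}

\begin{thm}\label{thm:normal}
Let $\cA$ be any DQ-algebroid on $X$. If $\dim Y\leq n-3$ and $\cN$ is an $n$-normal $\cA$-module on $X\setminus Y$, then $j_*\cN$ is coherent.
\end{thm}

\begin{proof}
Put $\cF=\cN_1$. It suffices to work near a point $p\in\overline{\Supp\cF}$. Choose $\pi\colon T\to D$ as in Lemma \ref{lem:proj}. Since $\cN$ vanishes outside $T$, we may replace $Y$ by $Y\cap T$. Let $W\subset D$ be the closed set attached above to $Y'=\pi(Y)$ and $\pi_*\cF$, and let $i$ now denote the inclusion of $X\setminus\pi^{-1}(W)$ in $X$. Sections of $\cN$ extend uniquely across $\pi^{-1}(W\setminus Y')$ and then across $\pi^{-1}(Y')\setminus Y$. Hence $j_*\cN=i_*\cN$.

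\smallskip
\emph{The obstructions.}
For $k\geq1$, consider the exact sequences
\[
0\to\cN_{k-1}\xrightarrow{\ \hbar\ }\cN_k\to\cF\to0,\qquad
0\to\cF\xrightarrow{\ \hbar^k\ }\cN_{k+1}\to\cN_k\to0 .
\]
Let $\cG_k$ be the image of $i_*\cN_k\to i_*\cF$. Let $\cB_k$ be the image of the connecting morphism $\delta_k\colon i_*\cN_k\to\dR^1i_*\cF$ of the second sequence, and put $\delta_0=0$ and $\cB_0=0$. We obtain exact sequences of $\cA$-modules
\begin{gather}
0\to i_*\cN_{k-1}\xrightarrow{\ \hbar\ } i_*\cN_k\to\cG_k\to0,\label{eq:G}\\
i_*\cN_{k+1}\to i_*\cN_k\xrightarrow{\ \delta_k\ }\cB_k\to0.\label{eq:B}
\end{gather}
By naturality of connecting morphisms, $\delta_k\circ\hbar=\delta_{k-1}$ on $i_*\cN_{k-1}$. Thus $\cB_{k-1}\subset\cB_k$. Moreover $\cG_k/\cG_{k+1}\simeq\cB_k/\cB_{k-1}$, since each side is the quotient of $i_*\cN_k$ by the sum of the images of $i_*\cN_{k-1}$ and $i_*\cN_{k+1}$. Finally, $\cG_k$ contains $\cF$ on $X\setminus Y$, because $\cN_k\to\cF$ is an epimorphism there.

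The ring $\cA$ acts on $i_*\cF$ and $\dR^1i_*\cF$ through $\cO_T$, so the $\cG_k$ and $\cB_k$ are $\cO_T$-modules. The functor $\pi_*$ is exact. It therefore takes $i_*\cF$ and $\dR^1i_*\cF$ to the corresponding direct images of $\pi_*\cF$ from $D\setminus W$, and Proposition \ref{prop:key} applies to the $\pi_*\cG_k$ and $\pi_*\cB_k$. By Lemma \ref{lem:proj}~(ii), the $\cG_k$ and $\cB_k$ are coherent. After shrinking $X$ around $p$, there is a $c\geq1$ such that
\[
\cB_k=\cB_c\quad\text{for all }k\geq c .
\]
By \eqref{eq:G} and induction, the $\cA$-modules $i_*\cN_k$ are coherent.

\smallskip
\emph{Lifting sections.}
Let $U\subset X$ be a Stein open set. By Theorem B, the functor $\Gamma(U;\cdot)$ is exact on coherent $\cA$-modules killed by a power of $\hbar$. In particular, it preserves the exactness of \eqref{eq:G} and \eqref{eq:B}.

Let $g\in\cG_{c+1}(U)$, and lift it to $u_{c+1}\in\Gamma(U;i_*\cN_{c+1})$. Suppose that $u_k\in\Gamma(U;i_*\cN_k)$ has been constructed, with $k>c$. Since $\cB_k=\cB_c$, there is a $v\in\Gamma(U;i_*\cN_c)$ with $\delta_k(u_k)=\delta_c(v)$. Then $u_k-\hbar^{k-c}v$ is killed by $\delta_k$, so it lifts to some $u_{k+1}\in\Gamma(U;i_*\cN_{k+1})$. The sections $u_{k+1}$ and $u_k$ have the same image in $i_*\cN_{k-c}$. These images define an element of
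\[
\varprojlim_l\Gamma(U;i_*\cN_l)=\Gamma(U;i_*\cN)
\]
which lifts $g$. So the image of $i_*\cN\to i_*\cF$ is $\cG_{c+1}$. Its kernel is $\hbar\, i_*\cN$, by left exactness of $i_*$. Thus $i_*\cN/\hbar\, i_*\cN$ is coherent. The other hypotheses of Lemma \ref{lem:nak} pass from $\cN$ to $i_*\cN$, and that lemma completes the proof.
\end{proof}

\section{The codimension-three conjecture}\label{sec:proofs}

In this section $X$ is symplectic of dimension $2n$.

\subsection{Proof of Theorem \ref{thm:main}}

\subsubsection{Uniqueness}
This part needs only $\dim Y\leq n-2$. Let $\cM'$ be a holonomic module on $X$. Locally it has an $n$-normal lattice $\cL$, by (c) and Corollary \ref{cor:lattice}. We have $\cL\simeq j_*j^{-1}\cL$, so Lemma \ref{lem:loc} gives
\begin{equation}\label{eq:unique}
\cM'\xrightarrow{\ \sim\ }j_*j^{-1}\cM' .
\end{equation}
Every holonomic extension of $\cM$ is therefore canonically isomorphic to $j_*\cM$.

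\subsubsection{Existence}
By Corollary \ref{cor:lattice}, $\cM$ has an $n$-normal lattice $\cN$ on $X\setminus Y$. By Lemma \ref{lem:loc} and Theorem \ref{thm:normal}, the module $j_*\cM\simeq(j_*\cN)^{loc}$ is coherent. Its support is the closure of $\Supp\cM$, and $\Supp\cM$ is a union of irreducible components of $\Lambda\setminus Y$. The closure is thus a union of irreducible components of $\Lambda$, and is Lagrangian. \qed

\subsection{Proof of Theorem \ref{thm:sub}}

This proof does not use Section \ref{sec:crit}. We assume that $\dim Y\leq n-2$.

\begin{lem}\label{lem:subO}
Let $\cF$ be an $n$-pure $\cO$-module on $X\setminus Y$. A submodule $\cC$ of $j_*\cF$ generated by any family of global sections is coherent.
\end{lem}

\begin{proof}
Choose $\pi\colon T\to D$ as in Lemma \ref{lem:proj}. By Theorem A, $\pi_*\cO_T$ is generated by global sections, and hence so is $\pi_*\cC$. By purity, $\pi_*\cC$ embeds in the direct image of $\pi_*\cF$ from $D\setminus\pi(Y\cap T)$. By Lemma \ref{lem:proj}~(ii), it is therefore enough to treat the case where $X$ is replaced by a polydisc of dimension $n$ and $\cF$ is torsion-free.

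Among the given sections, choose a maximal family that is generically linearly independent on the connected manifold $X\setminus Y$. It spans a subsheaf $\cO^r\subset\cF$. Let $\cF'\subset\cF$ be the inverse image of the torsion of $\cF/\cO^r$. Then $\cC\subset j_*\cF'$, by maximality. If $\codim S\geq2$, then $\cH^0_S(\cF')=\cH^1_S(\cO^r)=0$, so the torsion sheaf $\cF'/\cO^r$ is $(n-1)$-pure. As $\dim Y<n-1$, Lemma \ref{lem:proj} shows that it is annihilated, near any given point of $X$, by a nonzero holomorphic function. Multiplication by this function embeds $\cC$ in $j_*j^{-1}\cO^r=\cO^r$, and the Noetherian property shows that $\cC$ is coherent.
\end{proof}

\begin{prop}\label{prop:subA}
Let $\cL$ be an $n$-pure $\cA$-module on $X\setminus Y$. The image $\cP$ of any morphism $\varphi\colon\cA^r\to j_*\cL$ is coherent.
\end{prop}

\begin{proof}
We may assume that $X$ is Stein. Put $\cK_k=\varphi^{-1}(\hbar^kj_*\cL)$. The map $\hbar^{-k}\varphi$ induces a morphism $\cK_k\to j_*\cL_1$ with kernel $\cK_{k+1}$; let $\cC_k$ be its image. If $\cK_k$ is coherent, then so is $\cC_k$ by Lemma \ref{lem:subO}, and hence so is $\cK_{k+1}$. Since $\cK_0=\cA^r$, all these sheaves are coherent.

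We have $\cC_k\subset\cC_{k+1}$, because $\hbar\cK_k\subset\cK_{k+1}$. The union $\cC$ of the $\cC_k$ is generated by global sections by Theorem A, so it is coherent by Lemma \ref{lem:subO}. The module
\[
\cP'=\cP^{loc}\cap j_*\cL=\bigcup_k\hbar^{-k}\varphi(\cK_k)
\]
satisfies $\cP'/\hbar\cP'\simeq\cC$. It is coherent by Lemma \ref{lem:nak}, and so is its finitely generated submodule $\cP$.
\end{proof}

Now let $\cM'\subset j^{-1}\cM$ be a coherent submodule, and put $\cM''=j^{-1}\cM/\cM'$, which is holonomic by (e). Locally on $X$, choose a finitely generated lattice $\cN$ of $\cM$. Its image in $\cM''$ is a lattice by (c), and is contained in an $n$-normal lattice $\cL$ by Corollary \ref{cor:lattice}. The image $\cP$ of $\cN\to j_*\cL$ is coherent by Proposition \ref{prop:subA}. Hence the morphism $\cM\to j_*\cM''$ has the coherent image $\cP^{loc}$. Its kernel is a coherent, hence holonomic, submodule of $\cM$ extending $\cM'$. By \eqref{eq:unique}, any holonomic submodule extending $\cM'$ equals $j_*\cM'$ inside $j_*j^{-1}\cM=\cM$. This proves Theorem \ref{thm:sub}. \qed

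\section{Schapira's conjectures}\label{sec:Sch}

Let $\cA$ again be an arbitrary DQ-algebroid on $X$, and let $n=\dim X-d$. Following \cite[\S 7]{P}, a coherent $\cA$-module $\cN$ without $\hbar$-torsion is called \emph{$d$-reflexive} if $\fExt^q_\cA(\cN,\cA)=0$ for $q<d$ and $\cN\xrightarrow{\sim}\cN^{\vee\vee}$. The two conjectures recorded there are the two parts of the next theorem.

\begin{thm}\label{thm:Sch}
Suppose that $\codim_XY\geq d+3$.
\begin{enumerate}[\upshape(i)]
\item If $\cN$ is a $d$-reflexive $\cA$-module on $X\setminus Y$, then $j_*\cN$ is coherent.
\item If $\cM$ is a coherent $\cA^{loc}$-module on $X\setminus Y$ which has a lattice $\cN$ and satisfies $\fExt^q_{\cA^{loc}}(\cM,\cA^{loc})=0$ for $q\neq d$, then $j_*\cM$ is coherent.
\end{enumerate}
\end{thm}

\begin{proof}
We first check that $\dim\Supp\cN\leq n$ in both cases. Restrict to an open set on which $\Supp\cN$ is nonempty of pure codimension $e$, and consider the exact sequence
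\[
\fExt^e_\cA(\cN,\cA)\to\fExt^e_\cO(\cN_1,\cO)\to\fExt^{e+1}_\cA(\cN,\cA).
\]
The support of the middle term has codimension $e$. That of the last term has codimension $>e$, since its reduction modulo $\hbar$ embeds in $\fExt^{e+1}_\cO(\cN_1,\cO)$. So the first term is nonzero. It has no $\hbar$-torsion, by Lemma \ref{lem:dual} with $e$ in place of $d$, so its localization is nonzero too. Either hypothesis now forces $e\geq d$.

In case (i), $\cN\simeq\cN^{\vee\vee}$ is $n$-normal by Lemma \ref{lem:dual}, and Theorem \ref{thm:normal} applies. In case (ii), Corollary \ref{cor:lattice} allows us to take $\cN$ to be $n$-normal. Then $j_*\cM\simeq(j_*\cN)^{loc}$ is coherent by Lemma \ref{lem:loc} and Theorem \ref{thm:normal}.
\end{proof}

For $d=0$ and $\cA=\cO_X[[\hbar]]$, part (i) is \cite[Theorem 1.6]{KV}.

\end{document}
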